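\documentclass[12pt]{amsart}

\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\ah}{{\mathfrak a}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\BV}{{\mathbb V}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\dah}{{\Delta_\ah}}
\newcommand{\sah}{{\mathfrak S_\ah}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\low}{\operatorname{lt}}
\renewcommand{\le}{\leqslant}
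\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 2pt minus 0pt}

\title{On lowest terms and Borel orbits in abelian ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 17B08, 17B22}
\keywords{Abelian ideal, Borel orbit, strongly orthogonal roots, normal form}

\begin{abstract}
Let $\ah$ be an abelian ideal in the Lie algebra of a Borel subgroup $B$ of a
semisimple group. By a theorem of Panyushev, the $B$-orbits in $\ah$, as well as
those in $\ah^*$, correspond to the strongly orthogonal sets of roots of $\ah$.
We give a short elementary proof that treats both modules and all root systems at
once. It rests on the fact that $\exp(x){\cdot}v-v$ and $x{\cdot}v$ have the same
lowest term. As an application, we obtain a short derivation of Panyushev's
description of the Pyasetskii duality.
\end{abstract}
\maketitle

\tableofcontents

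\section*{Introduction}

\noindent
Let $B=TU$ be a Borel subgroup of a connected semisimple group $G$, where $T$ is a
maximal torus and $U$ is the unipotent radical. Consider an abelian ideal $\ah$ of
the Lie algebra of $B$. It has a basis of root vectors $e_\gamma$, with $\gamma$
ranging over a set $\dah$ of positive roots. Let $\xi_{-\gamma}$, $\gamma\in\dah$,
be the dual basis of $\ah^*$. A set of roots is \emph{strongly orthogonal} if no sum
or difference of two of its elements is a root. Write $\sah$ for the collection of
such subsets of $\dah$, the empty one included. To $\cS\in\sah$ one attaches
\[
  e_\cS=\sum_{\gamma\in\cS}e_\gamma,\qquad
  \xi_\cS=\sum_{\gamma\in\cS}\xi_{-\gamma},\qquad
  \co_\cS=B{\cdot}e_\cS,\qquad \co^*_\cS=B{\cdot}\xi_\cS .
\]
Panyushev proved that $\cS\mapsto\co_\cS$ and $\cS\mapsto\co^*_\cS$ are bijections
from $\sah$ onto the sets of orbits $\ah/B$ and $\ah^*/B$
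\cite[Theorems 2.2 and 3.2]{Pa}. The finiteness of $\ah/B$ goes back
to \cite{Ro,PR}.

There are two things to prove: every orbit has a representative of the stated
form, and different sets yield different orbits. We know of two approaches. In
\cite{Pa}, the first assertion comes from two nested reductions, and the second from
an induction on the ideal spanned by the orbit. The argument is then adapted to
$\ah^*$. The graded generalisation in \cite{GMP} follows the same plan. The other
approach is due to Gandini and Maffei for abelian nilradicals \cite{GM}, and to
Gandini, Maffei, M\"oseneder Frajria and Papi for all abelian ideals \cite{GMMP}.
There, orbits are told apart by a Bruhat decomposition (an affine one in
\cite{GMMP}) and by the fact that $\cS$ can be recovered from an associated
involution. That method also gives the closure relations and works in most positive
characteristics. Neither matter is considered here.

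In this note, the classification is deduced from the following statement
(Theorem~\ref{thm:U}):
\begin{center}
\emph{every $U$-orbit in $\ah$ or $\ah^*$ has exactly one point with strongly
orthogonal support.}
\end{center}
The main simplification concerns uniqueness. If two vectors are $U$-conjugate, then
the first weight at which they differ is obtained by adding a positive root to a
weight occurring in both. Hence their supports cannot both be strongly orthogonal.
This needs no induction, no Weyl group and no geometry. The same comparison of lowest
terms reduces existence to a single pass through the weights. The proof of
Panyushev's theorem is completed in Section~\ref{sect:class}. In
Section~\ref{sect:dual}, we use uniqueness once more to compute the Pyasetskii
duality, which removes the analysis of root lengths needed in
\cite[Lemma 3.8]{Pa}.

Several ingredients are borrowed. Lemma~\ref{lm:shift}, and its use for removing a
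summand by a root subgroup, are due to Panyushev \cite[Lemma 1.2]{Pa}. Our proof of
that lemma condenses the case-free ones in \cite{GMP,GMMP}. The roots are already
handled one at a time in the existence proof of \cite{GM}. More generally,
normalising coordinates successively along an invariant flag is a classical method
for unipotent and solvable groups, see \cite{Pu,BH}. Our reduced vectors are
analogues of the minimal representatives of \cite{Go,GMR}. No result of these works
is assumed in the proofs.

\noindent
{\sl \underline{Main notation}.}
We work over an algebraically closed field $\bbk$ of characteristic zero. The Lie
algebras of $G,B,T,U$ are $\g,\be,\te,\ut$, so that $U=\exp(\ut)$. We write $\Delta$
for the root system, $\Delta^+$ for the roots of $\ut$, and $(\ ,\ )$ for an
invariant scalar product. A root vector $e_\delta\ne 0$ is fixed for each
$\delta\in\Delta^+$. Two textbook facts on roots are used \cite[8.4, 9.4]{Hu}:
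\begin{itemize}
\item if $\beta,\delta,\beta+\delta\in\Delta^+$, then $[e_\delta,e_\beta]\ne 0$;
\item if $\beta,\gamma\in\Delta$ and $(\beta,\gamma)>0$, then
      $\beta-\gamma\in\Delta\cup\{0\}$.
\end{itemize}

\section{Preliminaries on abelian ideals and lowest terms}
\label{sect:prelim}

\subsection{The weights of $\ah$ and $\ah^*$}
An abelian ideal $\ah$ meets $\te$ trivially. Indeed, if $h\in\ah\cap\te$ and
$\delta(h)\ne0$ for some $\delta\in\Delta^+$, then $e_\delta\in\ah$ and
$[h,e_\delta]\neq0$. Being $\te$-stable, $\ah$ is therefore spanned by root vectors,
as stated above.

From now on, $\BV$ stands for either $\ah$ or $\ah^*$, and $\Psi$ for its set of
weights, which is $\dah$ or $-\dah$. The weight spaces $\BV_\gamma$ are lines. For
$v\in\BV$, let $v_\gamma\in\BV_\gamma$ be its components, and put
$\supp(v)=\{\gamma\in\Psi\mid v_\gamma\ne0\}$. We have
\begin{equation}\label{eq:action}
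  e_\delta{\cdot}\BV_\beta=\BV_{\beta+\delta}\qquad
  (\beta\in\Psi,\ \delta\in\Delta^+),
\end{equation}
where $\BV_{\beta+\delta}=0$ if $\beta+\delta\notin\Psi$. For $\ah$ this is the first
fact above, and for $\ah^*$ it follows by transposition.

Since $\ah$ is abelian, the sum of two elements of $\Psi$ is never in
$\Delta\cup\{0\}$. Consequently, for distinct $\beta,\gamma\in\Psi$,
\begin{equation}\label{eq:orth}
  (\beta,\gamma)\ge0,\qquad\text{and}\qquad
  (\beta,\gamma)=0\iff\beta-\gamma\notin\Delta .
\end{equation}
Here the inequality and `$\Leftarrow$' come from the second fact above. For
`$\Rightarrow$', note that the reflection in $\gamma$ takes $\beta-\gamma$ to
$\beta+\gamma$. In particular, a subset of $\Psi$ is strongly orthogonal if and only
if it is orthogonal.

\begin{lm}\label{lm:shift}
If $\mu,\beta\in\Psi$ are orthogonal and $\delta\in\Delta^+$, then at most one of
$\mu+\delta$, $\beta+\delta$ lies in $\Psi$.
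\end{lm}
\begin{proof}
Suppose that both do. Their difference is $\mu-\beta$, so they are orthogonal too,
by \eqref{eq:orth}. The inequality in \eqref{eq:orth} now gives the contradiction
\[
 (\delta,\delta)=(\mu+\delta,\beta+\delta)+(\mu,\beta)
                 -(\mu+\delta,\beta)-(\mu,\beta+\delta)\le0 . \qedhere
\]
\end{proof}

\subsection{Lowest terms}
Order the root lattice lexicographically by the coordinates with respect to the
simple roots. This total order `$<$' is compatible with addition, and a root is $>0$
exactly when it lies in $\Delta^+$. The \emph{lowest term} $\low(v)$ of $v\in\BV$ is
its nonzero component of least weight. We put $\low(0)=0$.

\begin{lm}\label{lm:lowest}
For $x\in\ut$ and $v\in\BV$, we have
$\low\bigl(\exp(x){\cdot}v-v\bigr)=\low(x{\cdot}v)$.
\end{lm}
\begin{proof}
If $w=x{\cdot}v$, then
$\exp(x){\cdot}v-v=w+\frac1{2!}\,x{\cdot}w+\frac1{3!}\,x^2{\cdot}w+\cdots$,
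and $x$ strictly raises weights.
\end{proof}

\section{Classification of the orbits in $\ah$ and $\ah^*$}
\label{sect:class}

\begin{df}
A weight $\gamma\in\supp(v)$ is \emph{redundant} for $v$ if $\gamma=\beta+\delta$
with $\beta\in\supp(v)$ and $\delta\in\Delta^+$. A vector without redundant weights
is \emph{reduced}.
\end{df}

\noindent
Thus $v\in\BV$ is reduced if and only if $\supp(v)$ is strongly orthogonal.

\begin{thm}\label{thm:U}
Every $U$-orbit in $\BV$ contains exactly one reduced vector.
\end{thm}
\begin{proof}
{\sl Part (a): existence.}
Suppose that $v$ is not reduced. Let $\gamma=\beta+\delta$ be its least redundant
weight, with $\beta\in\supp(v)$ and $\delta\in\Delta^+$. Since $\beta$ is not
redundant, every $\mu\in\supp(v)$ with $\mu<\beta$ is orthogonal to $\beta$. Hence
$e_\delta{\cdot}v_\mu=0$ for all such $\mu$, by Lemma~\ref{lm:shift}. In view of
\eqref{eq:action}, $\low(e_\delta{\cdot}v)=e_\delta{\cdot}v_\beta$ spans
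$\BV_\gamma$. By Lemma~\ref{lm:lowest}, we can therefore choose $c\in\bbk$ with
\[
   \low\bigl(\exp(ce_\delta){\cdot}v-v\bigr)=-v_\gamma .
\]
Then $\exp(ce_\delta){\cdot}v$ agrees with $v$ below $\gamma$ and vanishes at
$\gamma$, so all its redundant weights are greater than $\gamma$. After at most
$\dim\BV$ such steps, none is left.

{\sl Part (b): uniqueness.}
Let $v'=\exp(x){\cdot}v\ne v$ with $x\in\ut$, and let $\gamma$ be the least weight at
which $v$ and $v'$ differ. By Lemma~\ref{lm:lowest}, $\gamma\in\supp(x{\cdot}v)$.
Hence $\gamma=\beta+\delta$ with $\beta\in\supp(v)$ and $\delta\in\Delta^+$. Since
$\beta<\gamma$, we also have $\beta\in\supp(v')$. Now $\gamma$ lies in the support of
at least one of $v,v'$, and it is redundant for that vector. So $v$ and $v'$ are not
both reduced.
\end{proof}

\begin{thm}[Panyushev]\label{thm:B}
The maps $\cS\mapsto\co_\cS$ and $\cS\mapsto\co^*_\cS$ are bijections from $\sah$
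onto $\ah/B$ and $\ah^*/B$, respectively. In particular, both sets of orbits are
finite.
\end{thm}
\begin{proof}
The torus $T$ normalises $U$ and preserves supports. By Theorem~\ref{thm:U}, the
reduced vectors in a $B$-orbit thus form a single $T$-orbit. Orthogonal roots are
linearly independent, so $T$ is transitive on the vectors with a given strongly
orthogonal support. Hence the $B$-orbits in $\BV$ correspond bijectively to these
supports. It remains to note that $\supp(e_\cS)=\cS$ and $\supp(\xi_\cS)=-\cS$.
\end{proof}

\begin{ex}
Let $\g=\mathfrak{sl}_4$, and let $\ah$ be the upper right $2\times2$ block. Take
$v=aE_{13}+bE_{14}+cE_{23}+dE_{24}$ with $c\ne0$. Part~(a) is then Gaussian
elimination with pivot $c$, and the reduced vector is $cE_{23}+(b-ad/c)E_{14}$.
\end{ex}

\begin{rmk}
Part~(b) does not use the commutativity of $\ah$. It shows equally well that distinct
strongly orthogonal subsets of $\Delta^+$ give distinct $B$-orbits in $\ut$ and in
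$\ut^*$.
\end{rmk}

\begin{rmk}
By comparing whole vectors, we avoid a difficulty that arises if one first splits off
the summands attached to the minimal roots of $\cS$ in the dominance order, as in the
2014 version of \cite{Pa}. An element of $U$ may fix $e_\cS$ without fixing that
partial sum. For instance, $E_{12}+E_{46}\in\mathfrak{sl}_6$ commutes with
$E_{14}+E_{35}+E_{26}$, but not with $E_{14}+E_{35}$.
\end{rmk}

\section{Tangent spaces and the Pyasetskii duality}
\label{sect:dual}

\noindent
We now recover the results of \cite[Sections 2 and 3]{Pa} that accompany the
classification.

\begin{prop}\label{prop:tangent}
Let $v\in\BV$ be reduced, with support $M$. Then $\be{\cdot}v$ is the sum of the
lines $\BV_\gamma$ with $\gamma\in M\sqcup\bigl((M+\Delta^+)\cap\Psi\bigr)$. The
number of these weights is $\dim B{\cdot}v$.
\end{prop}
\begin{proof}
As $M$ is linearly independent, $\te{\cdot}v=\bigoplus_{\beta\in M}\BV_\beta$. Let
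$\delta\in\Delta^+$. By Lemma~\ref{lm:shift}, at most one $\beta\in M$ has
$\beta+\delta\in\Psi$. By \eqref{eq:action}, the vector $e_\delta{\cdot}v$ spans
$\BV_{\beta+\delta}$ if there is such a $\beta$, and is zero otherwise.
\end{proof}

For any $J\subset\dah$, there is a unique $\cC\in\sah$ such that
\begin{equation}\label{eq:canonical}
   \cC\subset J\subset\cC\cup(\cC-\Delta^+).
\end{equation}
Indeed, these conditions say that a root $\gamma\in J$ belongs to $\cC$ precisely
when $\gamma\notin\cC-\Delta^+$. This determines $\cC$ as one runs through $J$ in
decreasing order. We denote this set by $\cC^u(J)$. Replacing $\cC-\Delta^+$ with
$\cC+\Delta^+$, we likewise obtain a set $\cC^l(J)$. The upper- and lower-canonical
sets of \cite{Pa} satisfy these conditions by construction, so they agree with ours.
By Proposition~\ref{prop:tangent}, $\co_\cS$ is dense in $\ah$ exactly when
$\cS=\cC^l(\dah)$, and $\co^*_\cS$ is dense in $\ah^*$ exactly when
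$\cS=\cC^u(\dah)$.

Fix $\cS\in\sah$, and let $N\subset\ah^*$ be the annihilator of $[\be,e_\cS]$. By
Proposition~\ref{prop:tangent}, $N$ is spanned by the $\xi_{-\mu}$ with $\mu$ in
\[
   J_\cS=\dah\setminus\bigl(\cS\cup(\cS+\Delta^+)\bigr).
\]
The orbits in $\ah^*$ are locally closed and finite in number. So exactly one of
them, say $\co^*_{\cS^\vee}$, meets $N$ in a dense open subset. It is the
\emph{Pyasetskii dual} of $\co_\cS$, see \cite{Py}.

\begin{thm}[{\cite[Theorem 3.9]{Pa}}]
For every $\cS\in\sah$, we have $\cS^\vee=\cC^u(J_\cS)$.
\end{thm}
\begin{proof}
We check the two inclusions in \eqref{eq:canonical}. Take
$\eta\in N\cap\co^*_{\cS^\vee}$, and let $\eta'$ be the reduced vector in
$U{\cdot}\eta$. Then $\supp(\eta')=-\cS^\vee$.

Assume that there is $\gamma\in\cS^\vee\setminus J_\cS$. Then
$\gamma-\beta\in\Delta^+\cup\{0\}$ for some $\beta\in\cS$, and $(\gamma,\beta)\ne0$
by \eqref{eq:orth}. On the other hand, let $\mu\in J_\cS$ and $\mu\ge\gamma$. Then
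$\mu-\beta>0$ and $\mu-\beta\notin\Delta^+$, whence $(\mu,\beta)=0$.

The roots $\mu\in\dah$ with $\mu\ge\gamma$ define an abelian ideal $\ce\subset\ah$.
The restriction $\ah^*\to\ce^*$ is $B$-equivariant and takes reduced vectors to
reduced ones. We have just seen that all weights of $\eta|_\ce$ are orthogonal to
$\beta$. So $\eta|_\ce$ is fixed by the one-parameter subgroup of $T$ given by the
coroot of $\beta$. This subgroup then preserves the $U$-orbit of $\eta|_\ce$. By
Theorem~\ref{thm:U} for $\ce^*$, it fixes the unique reduced vector $\eta'|_\ce$ of
that orbit. This is impossible, since $-\gamma\in\supp(\eta'|_\ce)$ and
$(\gamma,\beta)\ne0$. Hence $\cS^\vee\subset J_\cS$.

It follows that $\xi_{\cS^\vee}$ lies in the open subset $N\cap\co^*_{\cS^\vee}$ of
$N$. Passing to tangent spaces at this point gives
$N\subset\be{\cdot}\xi_{\cS^\vee}$. By Proposition~\ref{prop:tangent}, this means
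that $J_\cS\subset\cS^\vee\cup(\cS^\vee-\Delta^+)$.
\end{proof}

\end{document}
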